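# Ropelength Versus Crossing Number: A Proof of Klotz's Conjecture and Nearly Matching Bounds on the Average Crossing Number

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many crossings a knot or link can have when it is tied with a rope of unit radius and length $L$. Buck and Simon proved that $L\ge\alpha\,\mathrm{Cr}^{3/4}$ with $\alpha=1.105$. The best coefficient to date is $2.0996$, and Klotz conjectured that $3.22$ is admissible. We prove this conjecture with the larger coefficient $4.14$, for all knots and links. As the crossing number grows, our coefficient improves to $4\pi/3^{3/4}>5.51$. The proof separates the Gauss crossing integral into a short-range part, controlled by curvature, and a smoothed part, controlled by tube packing and integral geometry. A construction based on coaxial circles shows that our asymptotic bound on the average crossing number is within a factor $1.29$ of the truth.

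## I. Introduction

The ropelength $\mathrm{Rop}(\mathcal K)$ of a link type $\mathcal K$ is the least length of rope of unit radius with which it can be tied. It is related to the crossing number by an inequality of the form

$$\mathrm{Rop}(\mathcal K)\ge\alpha\,\mathrm{Cr}(\mathcal K)^{3/4},\tag{1}$$

and the exponent $3/4$ cannot be improved [1], [2], [3]. The question studied here concerns the coefficient: how large can $\alpha$ be?

The question has a topological side and a geometric side. Topologically, it asks for the most complicated link that a given rope can form. Geometrically, one may ask for the largest number of crossings that the rope can display, averaged over all viewing directions. This average is given by a double integral along the curve [4], and it bounds the crossing number from above.

The integrand is hard to estimate well because it depends on three directions, those of two tangents and of the chord between them. Buck and Simon [2] fix one point, discard the directions for distant pairs, and bound the length of rope in each spherical shell around that point by the volume of the shell. This gives $\alpha=1.105$. Klotz [5] recently refined the shell argument to obtain $\alpha=2.0996$, and $2.1816$ under an unproved hexagonal packing hypothesis. He has also conjectured, on the basis of the Möbius energy, that (1) holds with $\alpha=3.22$ (see [6, Section I]). In [5] he proposes $3.19$ as a corrected value and reports that the conjecture is unproved. Known configurations show that $\alpha$ cannot exceed $10.76$ [6].

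The shell argument treats every point as the center of a solid ball of rope whose tangents are all in the worst position. We replace it by a global estimate in two stages. First, we use the harmonicity of the Gauss kernel to spread the curve into a bounded density, paying only for nearby pairs of points. Second, we decompose the smoothed integral over straight lines. On each line the tangents are handled by a planar isoperimetric inequality, and the density by a moment inequality. This gives $\alpha=4.14$ for all links, which proves Klotz's conjecture, and $5.51$ asymptotically. The optimal coefficient in (1) remains undetermined.

Section II fixes the notation and states the facts that we quote. Section III proves the upper bounds on crossings. Section IV constructs links that nearly attain the asymptotic bound on the average crossing number, and Section V concludes.

## II. Notation, Problem Formulation and Assumptions

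A link $K\subset\mathbb R^3$ is a finite disjoint union of simple closed $C^{1,1}$ curves. We write $L$ for its length, $ds$ for arclength and $T_x$ for its unit tangent at $x$. We call $K$ *thick* if every point at distance less than $1$ from $K$ has a unique nearest point on $K$. This is equivalent to the usual condition that the thickness be at least $1$ [7]. Thus $\mathrm{Rop}(\mathcal K)$ is the infimum of the lengths of thick representatives of $\mathcal K$.

Let $k(z)=z/|z|^3$, and define the average crossing number by

$$\mathrm{acn}(K)=\frac1{4\pi}\int_K\!\int_K\Gamma(x,y)\,ds_x\,ds_y,\qquad \Gamma(x,y)=|(T_x\times T_y)\cdot k(x-y)|.$$

Our objective is to bound three quantities:

$$\alpha_0=\inf_{\mathrm{Cr}(\mathcal K)\ge1}\frac{\mathrm{Rop}(\mathcal K)}{\mathrm{Cr}(\mathcal K)^{3/4}},\qquad \alpha_\infty=\liminf_{\mathrm{Cr}(\mathcal K)\to\infty}\frac{\mathrm{Rop}(\mathcal K)}{\mathrm{Cr}(\mathcal K)^{3/4}},$$

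and $A(L)$, the supremum of $\mathrm{acn}(K)$ over thick links of length at most $L$.

Thickness is our only assumption. We use the following standard facts about a thick link $K$.

- **A.1** For $x,y\in K$, we have $|T_x\times(y-x)|\le|y-x|^2/2$ [8, Theorem 4.18].
- **A.2** If $x,y\in K$ and $|x-y|<2$, then $x$ and $y$ are joined by an arc of $K$ of length at most $2\arcsin(|x-y|/2)$ [9, Theorem 1].
- **A.3** The open unit discs normal to $K$ are pairwise disjoint. Those centered on a subset of length $\lambda$ fill volume $\pi\lambda$ [7], [8].
- **A.4** The crossing number of the link type of $K$ is at most $\mathrm{acn}(K)$ [2], [4].

We record three consequences and one piece of notation.

1. For a unit vector $e$, the number $|\det(T_x,T_y,e)|$ is the area of the parallelogram spanned by the projections of $T_x$ and $T_y$ on $e^\perp$. It is therefore at most $|T_x\times e|\,|T_y\times e|$. With $r=|x-y|$, A.1 gives
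$$\Gamma(x,y)\le g(r):=\min\{1/4,\ r^{-2}\},\qquad\text{and hence}\qquad \mathrm{acn}(K)\le\frac{L^2}{16\pi}.\tag{2}$$

2. Let $\psi\ge0$ be nonincreasing, with $\psi(r)=0$ for $r\ge2$. By A.2, a point at distance $r<2$ from $x$ lies at arc distance $s<\pi$ from it, and $r\ge2\sin(s/2)$. Thus, for every $x\in K$,
$$\int_K\psi(|x-y|)\,ds_y\le2\int_0^\pi\psi\bigl(2\sin(s/2)\bigr)\,ds.\tag{3}$$

3. The normal discs centered in a ball of radius $r$ lie in the concentric ball of radius $r+1$. By A.3, every ball $B_r$ of radius $r$ satisfies
$$\mathrm{length}(K\cap B_r)\le\tfrac43(r+1)^3.\tag{4}$$

4. We parametrize lines as $\ell=\{w+te:t\in\mathbb R\}$, with $e\in S^2$ and $w\in e^\perp$. For a function $F$ of the line, put
$$\langle F\rangle=\int_{S^2}\int_{e^\perp}F\,dw\,\frac{de}{4\pi}.$$
Writing $z'-z$ in polar coordinates shows that, for measurable $H\ge0$,
$$\iint H(z,z')\,dz\,dz'=2\pi\Bigl\langle\iint H(w+te,w+t'e)\,(t-t')^2\,dt\,dt'\Bigr\rangle.\tag{5}$$
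This is the Blaschke–Petkantschin formula for lines [10].

## III. Converse Bound

Define

$$C_{\rm U}=\frac3{(4\pi)^{4/3}}=0.10268\ldots$$

**Theorem 1.** *Every thick link $K$ of length $L$ satisfies*

$$\mathrm{acn}(K)\le0.15\,L^{4/3}\tag{6}$$

*and*

$$\mathrm{acn}(K)\le C_{\rm U}L^{4/3}+2.5\,L^{7/6}.\tag{7}$$

*Consequently,*

$$\alpha_0\ge4.14\qquad\text{and}\qquad\alpha_\infty\ge\frac{4\pi}{3^{3/4}}>5.51.$$

We first outline the argument. Each point of $K$ is replaced by a uniform ball of radius $a$. Away from its pole, $k$ is harmonic, so this replacement can only increase the contribution of pairs at distance at least $2a$. Closer pairs leave a remainder that is linear in $L$. The smoothed integral is then bounded by the mean square, over lines, of the projected length of rope that a line meets.

We estimate this mean square in two ways. One uses the supremum of the smoothed density, and it is efficient when $a$ is large. The other uses the $L^2$ norm, and it is efficient already at $a=1$, where only a single strand contributes to that norm locally.

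Freedman and He [4] earlier bounded crossing integrals of vector fields by a norm of the field, using the Hardy–Littlewood–Sobolev inequality. The elementary inequalities that we apply on each line are also classical:

- Inequality (10) below is the isoperimetric inequality for planar zonoids, familiar from the theory of line processes [10].
- Inequality (12) is a version for densities of the Crofton–Hadwiger chord formula (see [10], [11]).
- Inequality (14) is the extremal problem solved by Hodges and Lehmann [12].

We include proofs of all three.

**Proof of Theorem 1.**

*Step 1: Separating the short-range part.* Fix $a>0$, and let $b$ be the uniform probability density on the ball of radius $a$ about the origin. Let $U,U'$ be independent with density $b$. Then $W=U-U'$ has the rotationally invariant density $\kappa=b*b$. Put $m(r)=\Pr\{|W|<r\}$, so that $m(r)=1$ for $r\ge2a$.

Newton's shell theorem says that $\mathbb E\,k(z+W)=m(|z|)\,k(z)$ for $z\ne0$. Taking the scalar product with $T_x\times T_y$ and applying the triangle inequality gives

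$$m(|x-y|)\,\Gamma(x,y)\le\mathbb E\bigl|(T_x\times T_y)\cdot k(x+U-y-U')\bigr|.$$

Together with (2), this yields

$$\mathrm{acn}(K)\le J_1+J_2,\tag{8}$$

where

$$J_1=\frac1{4\pi}\int_K\!\int_K\bigl[1-m(|x-y|)\bigr]\,g(|x-y|)\,ds_x\,ds_y,$$

$$J_2=\frac1{4\pi}\int_K\!\int_K\iint b(z-x)\,b(z'-y)\,\frac{|\det(T_x,T_y,z-z')|}{|z-z'|^3}\,dz\,dz'\,ds_x\,ds_y.$$

Define the smoothed density and two of its norms by

$$\rho(z)=\int_Kb(z-x)\,ds_x,\qquad M=\sup\rho,\qquad\beta=\frac1L\int\rho^2.$$

Note that $\int\rho=L$.

*Step 2: Reduction to lines.* For a line $\ell=\{w+te\}$, define a finite measure on $K$ by

$$d\nu_\ell(x)=\Bigl[\int_{\mathbb R}b(w+te-x)\,dt\Bigr]ds_x.$$

Apply (5) to the variables $z,z'$ in $J_2$. The factor $(t-t')^2$ cancels the singularity, and we obtain

$$J_2=\frac12\Bigl\langle\iint|\det(T_x,T_y,e)|\,d\nu_\ell(x)\,d\nu_\ell(y)\Bigr\rangle.\tag{9}$$

Identify $e^\perp$ with $\mathbb C$, and write the projection of $T_x$ as $p_xe^{i\theta_x}$, where $p_x=|T_x\times e|$. The integrand in (9) equals $p_xp_y|\sin(\theta_x-\theta_y)|$. Put $\Lambda=\int p_x\,d\nu_\ell(x)$. The uniformly convergent series

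$$|\sin\theta|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos2j\theta}{4j^2-1}$$

gives

$$\iint|\det(T_x,T_y,e)|\,d\nu_\ell\,d\nu_\ell=\frac2\pi\Lambda^2-\frac4\pi\sum_{j\ge1}\frac{\bigl|\int p_xe^{2ij\theta_x}d\nu_\ell\bigr|^2}{4j^2-1}\le\frac2\pi\Lambda^2.\tag{10}$$

Therefore

$$J_2\le\frac1\pi\langle\Lambda^2\rangle.\tag{11}$$

*Step 3: A bound in terms of $M$.* Write $\rho_\ell(t)=\rho(w+te)$, and put

$$c=\int\rho_\ell\,dt=\nu_\ell(K),\qquad S=\int p_x^3\,d\nu_\ell(x).$$

Suppose $c>0$, and let $\bar t$ be the centroid of $\rho_\ell$. Among functions with values in $[0,M]$ and integral $c$, the second moment about $\bar t$ is least for $M$ times the indicator of the interval of length $c/M$ centered at $\bar t$. Hence

$$\iint\rho_\ell(t)\rho_\ell(t')(t-t')^2\,dt\,dt'=2c\int\rho_\ell(t)(t-\bar t)^2\,dt\ge\frac{c^4}{6M^2}.$$

By (5) with $H=\rho(z)\rho(z')$, the average $\langle\cdot\rangle$ of the left side is $L^2/(2\pi)$. Thus

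$$\langle c^4\rangle\le\frac{3M^2L^2}\pi.\tag{12}$$

For fixed $e$, integrating $\nu_\ell$ over $w$ returns arclength on $K$. For a fixed unit vector $T$, the spherical mean of $|T\times e|^3$ is $\frac12\int_0^\pi\sin^4\theta\,d\theta=3\pi/16$. So $\langle S\rangle=3\pi L/16$, and

$$\langle\Lambda^2\rangle\overset{(a)}\le\langle S^{2/3}c^{4/3}\rangle\overset{(b)}\le\langle S\rangle^{2/3}\langle c^4\rangle^{1/3}\overset{(c)}\le\Bigl(\frac{3\pi L}{16}\Bigr)^{2/3}\Bigl(\frac{3M^2L^2}\pi\Bigr)^{1/3}.$$

Here (a) is Hölder's inequality for $\nu_\ell$, (b) is Hölder's inequality on the space of lines, and (c) uses (12). Substituting in (11), we get

$$J_2\le3\Bigl(\frac M{16\pi}\Bigr)^{2/3}L^{4/3}.\tag{13}$$

*Step 4: A bound in terms of $\beta$.* On the line $\ell$, define

$$f(t)=\int_Kb(w+te-x)\,p_x\,ds_x.$$

Then $0\le f\le\rho_\ell$ and $\int f=\Lambda$. Suppose $\Lambda>0$, let $t_0$ be the centroid of $f$, and put

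$$N=\int f^2\,dt,\qquad V=\int f(t)(t-t_0)^2\,dt.$$

For any $h>0$, the Cauchy–Schwarz inequality gives

$$h^2\Lambda-V\le\int f(t)\,\bigl[h^2-(t-t_0)^2\bigr]_+\,dt\le\Bigl(\frac{16}{15}Nh^5\Bigr)^{1/2}.$$

Choose $h^2=5V/\Lambda$. The left side becomes $4V$, and raising both sides to the fourth power yields

$$\Lambda^5\le\frac{125}9N^2V.\tag{14}$$

On lines with $\Lambda=0$, we set $N=V=0$.

We need the averages of $N$ and $\Lambda V$. By Cauchy–Schwarz,

$$f(t)^2\le\rho_\ell(t)\int_Kb(w+te-x)\,p_x^2\,ds_x.$$

The spherical mean of $p_x^2$ is $2/3$, so $\langle N\rangle\le\frac23\int\rho^2=\frac23\beta L$. Also, $f\le\rho_\ell$ and (5) give

$$\langle\Lambda V\rangle=\frac12\Bigl\langle\iint f(t)f(t')(t-t')^2\,dt\,dt'\Bigr\rangle\le\frac{L^2}{4\pi}.$$

It follows that

$$\langle\Lambda^2\rangle\overset{(d)}\le\Bigl(\frac{125}9\Bigr)^{1/3}\langle N^{2/3}(\Lambda V)^{1/3}\rangle\overset{(e)}\le\Bigl(\frac{125}9\Bigr)^{1/3}\Bigl(\frac{2\beta L}3\Bigr)^{2/3}\Bigl(\frac{L^2}{4\pi}\Bigr)^{1/3},$$

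where (d) is (14), and (e) is Hölder's inequality with the two averages just obtained. By (11),

$$J_2\le5\Bigl(\frac\beta{9\pi^2}\Bigr)^{2/3}L^{4/3}.\tag{15}$$

*Step 5: Proof of (6).* Take $a=1$. The formula for the volume of the intersection of two unit balls gives, for $0\le r\le2$,

$$\kappa(r)=\frac3{4\pi}\Bigl(1-\frac{3r}4+\frac{r^3}{16}\Bigr),\qquad m(r)=r^3-\frac{9r^4}{16}+\frac{r^6}{32}.$$

Both $\kappa$ and $1-m$ are nonincreasing and vanish for $r\ge2$, so (3) applies to them. With $\sigma=\sin(s/2)$, the integrals of $\sigma,\sigma^3,\sigma^4,\sigma^6$ over $s\in[0,\pi]$ are $2,\ 4/3,\ 3\pi/8,\ 5\pi/16$, respectively.

Since $\int\rho^2=\int_K\!\int_K\kappa(|x-y|)\,ds_x\,ds_y$, we find

$$\beta\le\frac3{2\pi}\int_0^\pi\Bigl(1-\frac32\sigma+\frac12\sigma^3\Bigr)ds=\frac32-\frac7{2\pi}<0.386.$$

By (15), $J_2\le0.1332\,L^{4/3}$. Next, $g\le1/4$ gives

$$J_1\le\frac L{8\pi}\int_0^\pi\bigl(1-8\sigma^3+9\sigma^4-2\sigma^6\bigr)\,ds=\Bigl(\frac{15}{32}-\frac4{3\pi}\Bigr)L<0.0444\,L.$$

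If $L^{1/3}\ge2.7$, then (8) yields

$$\frac{\mathrm{acn}(K)}{L^{4/3}}\le0.1332+\frac{0.0444}{2.7}<0.15.$$

If $L^{1/3}<2.7$, then (2) bounds the same ratio by $2.7^2/(16\pi)<0.15$. This proves (6).

*Step 6: Proof of (7).* For $L\le1$, the claim follows from (2). Otherwise take $a=L^{1/6}>1$. By (4), $M\le(1+1/a)^3/\pi$. Then (13) gives

$$J_2\le C_{\rm U}(1+1/a)^2L^{4/3}\le C_{\rm U}L^{4/3}+3C_{\rm U}L^{7/6}.$$

To bound $J_1$, fix $x\in K$ and let $\lambda(r)$ be the length of $K$ within distance $r$ of $x$. By (4), $\lambda(r)\le\frac92r^3$ for $r\ge2$. For $r\le2a$ we have

$$g(r)=(2a)^{-2}+\int_{\max(r,2)}^{2a}2u^{-3}\,du.$$

Consequently,

$$\int_{|x-y|\le2a}g(|x-y|)\,ds_y=\frac{\lambda(2a)}{(2a)^2}+\int_2^{2a}\frac{2\lambda(u)}{u^3}\,du\le9a+18a=27a.$$

Hence $J_1\le\frac{27}{4\pi}L^{7/6}$. Since $3C_{\rm U}+\frac{27}{4\pi}<2.5$, inequality (7) follows from (8).

*Step 7: Ropelength.* By A.4 and (6), every thick representative of $\mathcal K$ has length at least $0.15^{-3/4}\,\mathrm{Cr}(\mathcal K)^{3/4}$, and $0.15^{-3/4}>4.14$. In particular, the length tends to infinity with the crossing number. Inequality (7) then gives $\alpha_\infty\ge C_{\rm U}^{-3/4}=4\pi/3^{3/4}$. ∎

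## IV. Achievability

The proof of (7) indicates what a thick link with a large average crossing number should look like. Inequality (12) is an equality for a ball filled at constant density. Inequality (10) is an equality when the projected tangent directions are uniformly distributed. Finally, (13) rewards a high density of rope.

Dense rope tends to be locally parallel, which appears to conflict with uniformly distributed tangents. We reconcile the two requirements by using many small, densely packed bundles and rotating them independently.

We first fill a single ball of radius $r$. Choose an axis through its center and a half-plane bounded by that axis. In this half-plane, take a hexagonal lattice of minimum distance $2$. Keep the lattice points whose distance is at least $1$ from the axis and at most $r-1$ from the center, and revolve them about the axis. This is the arrangement of coaxial rings described by Kusner [13].

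Each resulting circle has radius at least $1$, and any two circles are at distance at least $2$. They therefore form a thick link. The lattice has one point per area $\sqrt{12}$, so a Riemann sum shows that the total length is

$$(1+o(1))\,\frac{4\pi r^3/3}{\sqrt{12}}\qquad(r\to\infty).$$

Now fix $\epsilon,\delta\in(0,1)$, and let $B$ be the unit ball. By Vitali's covering theorem, $B$ contains finitely many disjoint closed balls $B_i$, of radii at most $\epsilon$, whose total volume is at least $(1-\epsilon)|B|$. Denote their centers by $z_i$.

For large $R$, fill each dilated ball $RB_i$ as above. Rotate the fillings about their centers by independent uniformly random rotations, and call their union $K_R$. Each filling stays at distance at least $1$ from the boundary of its ball, so $K_R$ is thick. The length of the $i$-th filling does not depend on the rotation and equals

$$L_i=(1+o(1))\,R^3|B_i|/\sqrt{12}.$$

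To bound the average crossing number from below, introduce the truncated kernel

$$G_\delta(z,z',T,T')=\frac{|\det(T,T',z-z')|}{\max\{|z-z'|,\delta\}^3}.$$

We have $\Gamma(x,y)\ge R^{-2}G_\delta(x/R,y/R,T_x,T_y)$. The function $G_\delta$ is uniformly continuous on $B\times B\times S^2\times S^2$. Thus moving $z\in B_i$ and $z'\in B_j$ to the centers $z_i,z_j$ changes it by at most a quantity $\omega_\delta(\epsilon)$, which tends to zero with $\epsilon$.

For fixed points of two different fillings, the rotated tangents are independent and uniform on $S^2$. Their projections on any fixed plane have mean length $\pi/4$, and their directions are uniform and independent of those lengths. For every unit vector $e$, therefore,

$$\mathbb E|\det(T,T',e)|=\Bigl(\frac\pi4\Bigr)^2\cdot\frac2\pi=\frac\pi8.$$

Discarding pairs of points in the same filling, we obtain

$$\mathbb E\,\mathrm{acn}(K_R)\ge\frac1{4\pi R^2}\sum_{i\ne j}L_iL_j\Bigl[\frac\pi8\cdot\frac{|z_i-z_j|}{\max\{|z_i-z_j|,\delta\}^3}-\omega_\delta(\epsilon)\Bigr].\tag{16}$$

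Some choice of rotations attains at least this value.

Divide (16) by $R^4$, and let $R\to\infty$, then $\epsilon\to0$, and finally $\delta\to0$. The second limit is a limit of Riemann sums, and the third follows from monotone convergence. The right side tends to

$$\frac1{4\pi}\cdot\frac1{12}\cdot\frac\pi8\int_B\!\int_B\frac{dz\,dz'}{|z-z'|^2}=\frac{\pi^2}{96}.$$

Here the double integral equals $4\pi^2$ by (5), because the squared chord length of $B$ has average $\int_{|w|\le1}4(1-|w|^2)\,dw=2\pi$.

Given a large $L$, choose $R$ so that $(4\pi/3)R^3/\sqrt{12}=(1-\epsilon)L$. Then $K_R$ has length at most $L$ once $L$ is large enough. The coefficient of $L^{4/3}$ achieved in the limit is

$$C_{\rm L}=\frac{\pi^2}{96}\Bigl(\frac{3\sqrt{12}}{4\pi}\Bigr)^{4/3}=\frac{\pi^2}{8\cdot4^{1/3}}\,C_{\rm U}=0.07980\ldots$$

Combining the construction with (7) gives our second result.

**Theorem 2.** *The maximal average crossing number of thick links satisfies*

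$$C_{\rm L}\le\liminf_{L\to\infty}\frac{A(L)}{L^{4/3}}\le\limsup_{L\to\infty}\frac{A(L)}{L^{4/3}}\le C_{\rm U},\qquad\text{where}\quad\frac{C_{\rm U}}{C_{\rm L}}<1.29.$$

The links $K_R$ are topologically trivial, so Theorem 2 gives no upper bound on $\alpha_0$ or $\alpha_\infty$. It does limit the method. An inequality $\mathrm{acn}\le(C+o(1))L^{4/3}$ that holds for all thick links cannot yield a coefficient in (1) larger than $C_{\rm L}^{-3/4}<6.67$.

## V. Summary and Conclusion

We proved that every knot and link satisfies $\mathrm{Rop}\ge4.14\,\mathrm{Cr}^{3/4}$. This settles Klotz's conjecture and nearly doubles the previous best coefficient. For large crossing numbers the coefficient is at least $5.51$. We also located the constant in the four-thirds law for the average crossing number between $0.0798$ and $0.1027$; the previous upper bound, from [5], was $0.372$.

Three questions remain.

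1. The exact value of $\alpha_0$ is unknown. It now lies between $4.14$ and $10.76$.
2. Our packing estimate (4) allows tubes to fill space completely. A uniform bound $\eta<1$ on their density in large balls would multiply the asymptotic coefficient by $\eta^{-1/2}$, through (13). Kusner's conjectured value $\eta=\pi/\sqrt{12}$ [13] would give about $5.79$.
3. By Theorem 2, any coefficient above $6.67$ requires more than a universal bound on the average crossing number. One possibility is to adapt the projection to the link.

## References

[1] G. Buck, "Four-thirds power law for knots and links," *Nature* 392 (1998), 238–239.

[2] G. Buck and J. Simon, "Thickness and crossing number of knots," *Topology Appl.* 91 (1999), 245–257.

[3] J. Cantarella, R. B. Kusner and J. M. Sullivan, "Tight knot values deviate from linear relations," *Nature* 392 (1998), 237–238.

[4] M. H. Freedman and Z.-X. He, "Divergence-free fields: energy and asymptotic crossing number," *Ann. of Math.* 134 (1991), 189–229.

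[5] A. R. Klotz, "LLM-assisted advances in the ropelength problem," arXiv:2611.14234, 2026.

[6] A. R. Klotz, "Tight bounds for tight links: ropelength of $T(Q,Q)$ torus links," arXiv:2603.02416, 2026.

[7] J. Cantarella, R. B. Kusner and J. M. Sullivan, "On the minimum ropelength of knots and links," *Invent. Math.* 150 (2002), 257–286.

[8] H. Federer, "Curvature measures," *Trans. Amer. Math. Soc.* 93 (1959), 418–491.

[9] J.-D. Boissonnat, A. Lieutier and M. Wintraecken, "The reach, metric distortion, geodesic convexity and the variation of tangent spaces," *J. Appl. Comput. Topol.* 3 (2019), 29–58.

[10] R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.

[11] S. Dann, G. Paouris and P. Pivovarov, "Bounding marginal densities via affine isoperimetry," *Proc. London Math. Soc.* 113 (2016), 140–162.

[12] J. L. Hodges and E. L. Lehmann, "The efficiency of some nonparametric competitors of the $t$-test," *Ann. Math. Statist.* 27 (1956), 324–335.

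[13] R. Kusner, "On thickness and packing density for knots and links," arXiv:math/0203285, 2002.
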